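# A short proof of fractional hydrostatics for the boundary driven zero-range process with long jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the hydrostatic limit of Bernardin, Gonçalves, Jiménez-Oviedo and Scotta for the zero-range process with long jumps and infinitely extended reservoirs. We show that the stationary fugacity profile is monotone. This gives compactness, and one summation by parts then identifies the limit in all five regimes. The proof is deterministic, and it also covers the previously excluded point $\gamma=1$, $\theta=0$.

## 1. Introduction

A particle system placed between two reservoirs of different densities reaches a non-equilibrium stationary state (NESS) carrying a current. The density profile of this state is usually found either by exact computation or by the methods of hydrodynamic limits [KL]. For the zero-range process the NESS is a product measure [LMS], so the problem reduces to a linear system for the fugacities, called the traffic equation. With nearest-neighbour jumps this system can be solved by hand.

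When the jumps have infinite variance, the limit profile is governed by the regional fractional Laplacian, with boundary conditions that depend on the strength of the reservoirs. This picture was developed for the exclusion process in [BJ, BGJ, BCGS]. For the zero-range process it is the main theorem of Bernardin, Gonçalves, Jiménez-Oviedo and Scotta [BGJS, Theorem 2.15]. Their proof identifies the fugacity with the mean density of an exclusion process. It then uses the energy estimates of [BGJ], the replacement lemmas of [BCGS], and potential theory for the continuity of the limit. The recent work [BGM] on a Ginzburg–Landau dynamics also passes through the exclusion process.

We prove that theorem directly from the traffic equation, whose solution we show to be *monotone*. Helly's theorem then gives pointwise convergence along subsequences, and short jumps are negligible by telescoping. Moreover, all contributions to the current have the same sign, so the current bounds both the energy and the oscillation near the boundary. Apart from basic real analysis, we use only two standard facts on fractional Sobolev spaces, stated below. Existence and uniqueness of the limit profiles are proved along the way. The Fick's law and the large deviation principle of [BGJS] are not revisited.

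Several ingredients have antecedents. Bounding the current by telescoping, and using this bound to reach the boundary values, comes from [BJ, Section 4], where the link is an entropy production estimate. Our dyadic step is a deterministic counterpart of the multiscale argument of [BCGS]. The monotonicity is an analytic form of the stochastic monotonicity of Markov chains [Da]. Discrete harmonic profiles are studied directly in [DPS] for nearest-neighbour jumps, and limits of long-range discrete energies without reservoirs are obtained in [FH].

Section 2 contains the model and the statements. Monotonicity is proved in Section 3 and the hydrostatic limit in Section 4. Appendix A treats the uniqueness of weak solutions.

## 2. Model and statement of results

### 2.1. The model

Fix $\gamma\in(0,2)$, $\theta\in\mathbb R$ and $\kappa>0$, and let $\Lambda_N=\{1,\dots,N-1\}$. Put $p(0)=0$ and $p(z)=c_\gamma|z|^{-1-\gamma}$ for $z\ne0$. The value of the normalising constant $c_\gamma>0$ plays no role. The tail $\tau(x)=\sum_{z\ge x}p(z)$, $x\geq1$, satisfies
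$$
\tau(x)\sim c_\gamma\gamma^{-1}x^{-\gamma}\ \text{ as }x\to\infty,\qquad \sum_{x\ge1}\tau(x)=d:=\sum_{z\ge1}zp(z)<\infty\ \text{ if }\gamma>1. \tag{2.1}
$$
In the notation of [BGJS], $r_N^-(x/N)=\tau(x)$ and $r_N^+(x/N)=\tau(N-x)$.

Let $g:\mathbb N_0\to[0,\infty)$ be non-decreasing with $g(0)=0<g(1)$. Let $R(\varphi)$ be the mean of the law on $\mathbb N_0$ with weights proportional to $\varphi^k/(g(1)\cdots g(k))$, where these are summable. The function $R$ is continuous and strictly increasing, and we denote its inverse by $\Phi$. Fix densities $0<\alpha\le\beta$ in the range of $R$.

In a configuration $\xi\in\mathbb N_0^{\Lambda_N}$, a particle moves from $x$ to $y$ at rate $p(y-x)g(\xi(x))$. The left reservoir adds a particle at $x$ at rate $\kappa N^{-\theta}\tau(x)\Phi(\alpha)$ and removes one at rate $\kappa N^{-\theta}\tau(x)g(\xi(x))$. The right reservoir acts likewise, with $\tau(N-x)$ and $\Phi(\beta)$.

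### 2.2. The non-equilibrium stationary state

The NESS $\nu^N_{ss}$ is the product of the above laws with fugacities $\varphi_N(x)$ solving the traffic equation [BGJS, Proposition 2.3]. This fact is used only in Corollary 2.5; the theorem concerns the equation itself. Set
$$
S=\Phi(\alpha)+\Phi(\beta),\qquad \tilde\alpha=\Phi(\alpha)/S,\qquad\tilde\beta=\Phi(\beta)/S,\qquad\rho_N=\varphi_N/S,
$$
so that $\tilde\alpha+\tilde\beta=1$. The traffic equation says that, for $x\in\Lambda_N$,
$$
\sum_{y\in\Lambda_N}p(y-x)[\rho_N(y)-\rho_N(x)]+\frac{\kappa}{N^\theta}\Big\{\tau(x)[\tilde\alpha-\rho_N(x)]+\tau(N-x)[\tilde\beta-\rho_N(x)]\Big\}=0. \tag{2.2}
$$

**Proposition 2.1.** *Equation (2.2) has a unique solution. It satisfies $\rho_N(x)+\rho_N(N-x)=1$ and*
$$
\tilde\alpha\le\rho_N(1)\le\rho_N(2)\le\dots\le\rho_N(N-1)\le\tilde\beta .
$$

### 2.3. Results

Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2([0,1])$, and define
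$$
\mathbb LG(u)=c_\gamma\lim_{\varepsilon\to0}\int_0^1\mathbf 1_{|u-v|\ge\varepsilon}\frac{G(v)-G(u)}{|u-v|^{1+\gamma}}\,dv,
$$
$$
\langle f,h\rangle_{\gamma/2}=c_\gamma\iint_{0<u<v<1}\frac{[f(v)-f(u)][h(v)-h(u)]}{(v-u)^{1+\gamma}}\,du\,dv .
$$
The space $\mathcal H^{\gamma/2}$ consists of the $f\in L^2([0,1])$ with $\|f\|_{\gamma/2}^2:=\langle f,f\rangle_{\gamma/2}<\infty$. For $\gamma>1$ each of its elements has a version continuous on $[0,1]$ [DNPV, Theorem 8.2], which we always use. Finally, let
$$
r^-(u)=c_\gamma\gamma^{-1}u^{-\gamma},\qquad r^+(u)=r^-(1-u),\qquad V_0=\tilde\alpha r^-+\tilde\beta r^+,\qquad V_1=r^-+r^+ .
$$

**Definition 2.2.** Let $\hat\kappa>0$, and let $\rho:[0,1]\to[0,1]$ belong to $\mathcal H^{\gamma/2}$. We call $\rho$ a weak solution of

- the *reaction-diffusion problem* if $\int_0^1\{(\rho-\tilde\alpha)^2r^-+(\tilde\beta-\rho)^2r^+\}\,du<\infty$ and
$$\langle\rho,\mathbb LG\rangle+\hat\kappa\langle V_0-V_1\rho,G\rangle=0\quad\text{for all }G\in C_c^\infty((0,1));$$
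- the *Dirichlet problem* ($\gamma>1$) if $\rho(0)=\tilde\alpha$, $\rho(1)=\tilde\beta$ and
$$\langle\rho,\mathbb LG\rangle=0\quad\text{for all }G\in C_c^\infty((0,1));$$
- the *Robin problem* ($\gamma>1$) if
$$\langle\rho,\mathbb LG\rangle+\hat\kappa\big\{G(0)[\tilde\alpha-\rho(0)]+G(1)[\tilde\beta-\rho(1)]\big\}=0\quad\text{for all }G\in C^\infty([0,1]).$$

**Theorem 2.3.** *Let $\bar\rho$ be*

- *a) the function $V_0/V_1$, if $\theta<0$;*
- *b) the weak solution of the reaction-diffusion problem with $\hat\kappa=\kappa$, if $\theta=0$;*
- *c) the weak solution of the Dirichlet problem, if $0<\theta<\gamma-1$;*
- *d) the weak solution of the Robin problem with $\hat\kappa=\kappa d$, if $\theta=\gamma-1>0$;*
- *e) the constant $(\tilde\alpha+\tilde\beta)/2=1/2$, if $\theta>\max(0,\gamma-1)$.*

*These weak solutions exist and are unique up to null sets, and $\bar\rho$ has a non-decreasing version with values in $[\tilde\alpha,\tilde\beta]$.*

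*Let $G:[0,1]\to\mathbb R$ be continuous. Let $F:[\Phi(\alpha),\Phi(\beta)]\times[0,1]\to\mathbb R$ be bounded and, for almost every $u$, continuous at all points $(\varphi,u)$. Then*
$$
\lim_{N\to\infty}\frac1{N-1}\sum_{x\in\Lambda_N}G\big(\tfrac xN\big)F\big(\varphi_N(x),\tfrac xN\big)=\int_0^1G(u)F\big(S\bar\rho(u),u\big)\,du. \tag{2.3}
$$

**Remark 2.4.** This is [BGJS, Theorem 2.15], with $\gamma=1$ now allowed in b). Three points of that statement need a comment.

1. There $F$ is only said to be Lipschitz in $\varphi$, but the proof uses Riemann sums in $u$. Some regularity in $u$ is necessary, as $F=\mathbf 1_{\mathbb Q}(u)$ shows. Our hypothesis holds whenever $F$ is uniformly Lipschitz in $\varphi$ and Riemann integrable in $u$: apply Lebesgue's criterion for a countable dense set of $\varphi$.
2. The Robin boundary term is misprinted there with the opposite sign. The computation in [BGJS, Appendix A] gives the sign used here.
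3. Case e) is stated there as the Robin problem with $\hat\kappa=0$, which every constant solves. The constant is specified as above in [BGJS, Theorem A.1].

Since $E_{\nu_{ss}^N}[\xi(x)]=R(\varphi_N(x))$, the choice $F(\varphi,u)=R(\varphi)$ gives the density profile.

**Corollary 2.5** (Hydrostatic limit in mean). *For every continuous $G$,*
$$
\lim_{N\to\infty}\frac1{N-1}\sum_{x\in\Lambda_N}G\big(\tfrac xN\big)E_{\nu^N_{ss}}[\xi(x)]=\int_0^1G(u)R\big(S\bar\rho(u)\big)\,du .
$$

## 3. Proof of Proposition 2.1

Extend $\rho_N$ by $\tilde\alpha$ on $\{y\le0\}$ and by $\tilde\beta$ on $\{y\ge N\}$. Let $\omega(y)=1$ on $\Lambda_N$ and $\omega(y)=\kappa N^{-\theta}$ elsewhere. Then (2.2) reads
$$
\sum_{y\in\mathbb Z}\omega(y)\,p(y-x)[\rho_N(y)-\rho_N(x)]=0,\qquad x\in\Lambda_N. \tag{3.1}
$$
A solution that attains its maximum or minimum over $\mathbb Z$ in $\Lambda_N$ is therefore constant. Hence $\tilde\alpha\le\rho_N\le\tilde\beta$. With zero exterior values, the same argument shows that the homogeneous system has only the zero solution, so (2.2) is uniquely solvable. The function $1-\rho_N(N-\cdot)$ is also a solution, which gives the symmetry.

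Suppose that $\rho_N$ is not non-decreasing, and choose integers $x<x'$ maximising the drop $\rho_N(x)-\rho_N(x')>0$. Both lie in $\Lambda_N$, because $\tilde\alpha\le\rho_N\le\tilde\beta$. By maximality, $\rho_N(y)\le\rho_N(x)$ for $y<x'$, and $\rho_N(y)\ge\rho_N(x')$ for $y>x$. We claim that, for every $y\in\mathbb Z$,
$$
p(y-x)[\rho_N(y)-\rho_N(x)]\le p(y-x')[\rho_N(y)-\rho_N(x')]. \tag{3.2}
$$

- If $x\le y\le x'$, the left side is at most $0$ and the right side is at least $0$.
- If $y<x$, then $p(y-x)\ge p(y-x')$, so the left side is at most $p(y-x')[\rho_N(y)-\rho_N(x)]$. This is strictly less than the right side.
- If $y>x'$, then $p(y-x')\ge p(y-x)$, so the right side is at least $p(y-x)[\rho_N(y)-\rho_N(x')]$. This is strictly greater than the left side.

Multiply (3.2) by $\omega(y)$ and sum over $y$. By (3.1) we get $0<0$, a contradiction. ∎

## 4. Proof of Theorem 2.3

### 4.1. Compactness

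For $u\in(0,1)$ let $x_N(u)=\lceil(N-1)u\rceil\in\Lambda_N$. Then $x_N(u)/N\to u$, and every $f:\Lambda_N\to\mathbb R$ satisfies
$$
\frac1{N-1}\sum_{x\in\Lambda_N}f(x)=\int_0^1f(x_N(u))\,du. \tag{4.1}
$$
The functions $u\mapsto\rho_N(x_N(u))$ are non-decreasing with values in $[\tilde\alpha,\tilde\beta]$. By Helly's selection theorem, every subsequence has a further subsequence along which they converge at each point of $(0,1)$ to a non-decreasing function $\rho$. We fix such a subsequence and work along it until Section 4.4. The letter $C$ denotes constants independent of $N$.

Put $\rho(0)=\rho(0^+)$ and $\rho(1)=\rho(1^-)$. For irrational $u$ we have $x_N(1-u)=N-x_N(u)$, so
$$
\rho(u)+\rho(1-u)=1\quad\text{for almost every }u\text{ and for }u=0. \tag{4.2}
$$

Write $G_N(x)=G(x/N)$, and define
$$
\mathcal E_N(f,h)=N^{\gamma-1}\sum_{1\le x<y\le N-1}p(y-x)[f(y)-f(x)][h(y)-h(x)].
$$
As in (4.1), this is an integral over $\{0<u<v<1\}$. Its kernel is
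$$
(1-1/N)^2N^{1+\gamma}p\big(x_N(v)-x_N(u)\big),
$$
which converges pointwise to $c_\gamma(v-u)^{-1-\gamma}$. Fatou's lemma gives
$$
\|\rho\|_{\gamma/2}^2\le\liminf\mathcal E_N(\rho_N,\rho_N). \tag{4.3}
$$

**Lemma 4.1.** *If $G$ is Lipschitz, the integral $\langle\rho,G\rangle_{\gamma/2}$ converges absolutely and $\mathcal E_N(\rho_N,G_N)\to\langle\rho,G\rangle_{\gamma/2}$.*

*Proof.* The unit increments of $\rho_N$ are non-negative and add up to at most $1$. Hence
$$
\sum_{x=1}^{N-1-z}|\rho_N(x+z)-\rho_N(x)|\le z .
$$
The pairs with $y-x\le\varepsilon N$ thus contribute, in absolute value, at most
$$
CN^{\gamma-1}\sum_{1\le z\le\varepsilon N}z^{-1-\gamma}\cdot z\cdot\frac zN\le C\varepsilon^{2-\gamma}.
$$
In the same way $\int_0^{1-s}|\rho(u+s)-\rho(u)|\,du\le s$, so the region $v-u\le\varepsilon$ contributes at most $C\varepsilon^{2-\gamma}$ to $\langle\rho,G\rangle_{\gamma/2}$. On the remaining pairs the kernel is bounded uniformly in $N$, and bounded convergence applies. Let $\varepsilon\to0$. ∎

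### 4.2. The current

Set
$$
q_N(x)=\kappa N^{\gamma-1-\theta}\tau(x)[\rho_N(x)-\tilde\alpha]\ge0,\qquad J_N=\sum_{x\in\Lambda_N}q_N(x).
$$
Up to the factor $SN^{1-\gamma}$, $J_N$ is the mean current into the left reservoir. By symmetry,
$$
q_N(N-x)=\kappa N^{\gamma-1-\theta}\tau(N-x)[\tilde\beta-\rho_N(x)].
$$
Multiplying (2.2) by $N^{\gamma-1}f(x)$ and summing over $x$ gives, for any $f:\Lambda_N\to\mathbb R$,
$$
\mathcal E_N(\rho_N,f)=\sum_{x\in\Lambda_N}f(x)[q_N(N-x)-q_N(x)]=\sum_{x\in\Lambda_N}q_N(x)[f(N-x)-f(x)]. \tag{4.4}
$$

The last expression has two consequences. First,
$$
\mathcal E_N(\rho_N,f)\le J_N\qquad\text{whenever }0\le f\le1. \tag{4.5}
$$
Second, $\sum_xq_N(x)\,x/N\le CN^{\gamma-2-\theta}\sum_{x<N}x^{1-\gamma}\le CN^{-\theta}$. So for Lipschitz $G$,
$$
\mathcal E_N(\rho_N,G_N)=J_N\,[G(1)-G(0)]+O(N^{-\theta}). \tag{4.6}
$$

Suppose that $\theta\ge0$. Lemma 4.1 and (4.6) with $G(u)=u$ show that $J_N$ is bounded. Then (4.3) and (4.5) with $f=\rho_N$ give
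$$
\|\rho\|_{\gamma/2}^2\le\liminf J_N<\infty. \tag{4.7}
$$
Thus $\rho\in\mathcal H^{\gamma/2}$. If $\gamma>1$, the monotone function $\rho$ coincides with its continuous version on $[0,1]$. The current also rules out a boundary layer.

**Lemma 4.2.** *If $\theta\ge0$ and $\gamma>1$, then $\rho_N(x)\to\rho(0)$ for every fixed $x\ge1$.*

*Proof.* Let $1\le n\le N/3$, and apply (4.5) to the indicator of $\{n+1,\dots,N-1\}$. All terms of $\mathcal E_N$ are non-negative. Keeping only the $n^2$ pairs with $1\le x\le n$ and $2n\le y<3n$, we obtain
$$
N^{\gamma-1}n^2p(3n)\,[\rho_N(2n)-\rho_N(n)]\le J_N .
$$
Hence $\rho_N(2n)-\rho_N(n)\le C(n/N)^{\gamma-1}$. Summing over the powers of two $n<y$ gives
$$
\rho_N(y)-\rho_N(1)\le C(y/N)^{\gamma-1},\qquad 1\le y\le N/3 .
$$
Take $y=x_N(u)$ with $0<u<1/3$. For fixed $x$ and large $N$ we have $\rho_N(1)\le\rho_N(x)\le\rho_N(y)$, so $\limsup|\rho_N(x)-\rho(u)|\le Cu^{\gamma-1}$. Let $u\to0$. ∎

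### 4.3. Identification of the limit

When $\theta\ge0$ we use the identity $\langle\rho,\mathbb LG\rangle=-\langle\rho,G\rangle_{\gamma/2}$ for smooth $G$ (Lemma A.1).

**Cases a) and b): $\theta\le0$.** Let $G\in C_c^\infty((0,1))$. The first equality in (4.4), together with (2.1) and bounded convergence, gives
$$
N^\theta\mathcal E_N(\rho_N,G_N)\longrightarrow\kappa\int_0^1G\,\big\{r^+(\tilde\beta-\rho)-r^-(\rho-\tilde\alpha)\big\}\,du=\kappa\langle V_0-V_1\rho,G\rangle .
$$
If $\theta<0$, the left side tends to $0$ by Lemma 4.1. Hence $\rho=V_0/V_1$ almost everywhere.

If $\theta=0$, the left side tends to $\langle\rho,G\rangle_{\gamma/2}$, which gives the reaction-diffusion equation with $\hat\kappa=\kappa$. Fatou's lemma, applied to the definition of $J_N$, gives
$$
\kappa\int_0^1r^-(\rho-\tilde\alpha)\,du\le\liminf J_N<\infty .
$$
Since $0\le\rho-\tilde\alpha\le1$, this and (4.2) give the integrability condition of Definition 2.2.

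**Cases c) and d): $0<\theta\le\gamma-1$.** By Lemma 4.1 and (4.6), $J_N$ has a finite limit $J$, and
$$
\langle\rho,\mathbb LG\rangle+J\,[G(1)-G(0)]=0,\qquad G\in C^\infty([0,1]). \tag{4.8}
$$
By Lemma 4.2, (2.1) and dominated convergence,
$$
N^{\theta-(\gamma-1)}J_N=\kappa\sum_{x\in\Lambda_N}\tau(x)[\rho_N(x)-\tilde\alpha]\longrightarrow\kappa d\,[\rho(0)-\tilde\alpha].
$$
Moreover, $\rho(0)-\tilde\alpha=\tilde\beta-\rho(1)$ by (4.2).

If $\theta<\gamma-1$, the left side tends to $0$. So $\rho(0)=\tilde\alpha$ and $\rho(1)=\tilde\beta$, and by (4.8) $\rho$ solves the Dirichlet problem.

If $\theta=\gamma-1$, then $J=\kappa d[\rho(0)-\tilde\alpha]=\kappa d[\tilde\beta-\rho(1)]$, and (4.8) is the Robin equation with $\hat\kappa=\kappa d$.

**Case e): $\theta>\max(0,\gamma-1)$.** By (2.1),
$$
J_N\le CN^{\gamma-1-\theta}\sum_{x<N}x^{-\gamma}\le CN^{\max(0,\gamma-1)-\theta}\log N\longrightarrow0 .
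$$
Thus $\rho$ is constant by (4.7), and it equals $1/2$ by (4.2).

### 4.4. Conclusion

In cases b)–d) we have constructed a weak solution, and it is unique by Lemma A.2. So in every case $\rho=\bar\rho$ almost everywhere, and $\rho$ is the required non-decreasing version.

By (4.1), the average in (2.3) equals
$$
\int_0^1G\big(\tfrac{x_N(u)}N\big)\,F\big(S\rho_N(x_N(u)),\tfrac{x_N(u)}N\big)\,du .
$$
Along our subsequence the integrand is bounded and converges almost everywhere to $G(u)F(S\bar\rho(u),u)$. Every subsequence therefore has a further subsequence along which (2.3) holds, and this proves (2.3). ∎

## Appendix A. Weak solutions

The arguments here are standard, and are included to keep the proof self-contained. The first lemma is contained in [GM, Theorem 3.3].

**Lemma A.1.** *If $\rho\in\mathcal H^{\gamma/2}$ is bounded and $G\in C^\infty([0,1])$, then $\langle\rho,\mathbb LG\rangle=-\langle\rho,G\rangle_{\gamma/2}$.*

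*Proof.* With both sides restricted to $|u-v|\ge\varepsilon$, the identity follows by exchanging $u$ and $v$. The right side converges as $\varepsilon\to0$ by the Cauchy–Schwarz inequality. In the truncated integral defining $\mathbb LG(u)$, the linear Taylor term of $G$ cancels on $|v-u|<\min(u,1-u)$. That integral is therefore bounded by $C+C\int_{\min(u,1-u)}^1s^{-\gamma}ds$, which is integrable in $u$. Dominated convergence concludes the proof. ∎

**Lemma A.2.** *Each problem in Definition 2.2 has at most one weak solution, up to null sets.*

*Proof.* Let $X$ be the space of $f\in\mathcal H^{\gamma/2}$ with
$$
\|f\|_X^2:=\|f\|_{\gamma/2}^2+\int_0^1f^2V_1\,du<\infty .
$$
Extend $f$ by zero to $\mathbb R$. Since $V_1(u)=c_\gamma\int_{\mathbb R\setminus[0,1]}|u-v|^{-1-\gamma}dv$, we have
$$
\|f\|_X^2=\frac{c_\gamma}2\iint_{\mathbb R^2}\frac{[f(u)-f(v)]^2}{|u-v|^{1+\gamma}}\,du\,dv=C\int_{\mathbb R}|k|^\gamma|\hat f(k)|^2\,dk .
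$$
The last equality is the Fourier formula for the fractional seminorm [DNPV, Proposition 3.4]. Dilations about $1/2$ and mollifications are strongly continuous for this norm. Shrinking the support of $f$ slightly and then mollifying shows that $C_c^\infty((0,1))$ is dense in $X$.

Let $w$ be the difference of two weak solutions, and rewrite the equations using Lemma A.1.

For the reaction-diffusion problem, $w\in X$ and
$$
\langle w,G\rangle_{\gamma/2}+\hat\kappa\int_0^1wGV_1\,du=0
$$
for $G\in C_c^\infty((0,1))$, hence for all $G\in X$. Taking $G=w$ gives $w=0$.

For the other two problems, $w$ is continuous and $\langle w,G\rangle_{\gamma/2}=0$ for $G\in C_c^\infty((0,1))$, hence for all $G\in X$. Let $\ell$ be the affine function that agrees with $w$ at $0$ and $1$, and put
$$
f=w-\ell,\qquad f_\varepsilon=\operatorname{sgn}(f)\,(|f|-\varepsilon)_+ .
$$
The function $f_\varepsilon$ has compact support in $(0,1)$, and $|f_\varepsilon(u)-f_\varepsilon(v)|\le|f(u)-f(v)|$. So $f_\varepsilon\in X$, and dominated convergence gives $\langle w,f\rangle_{\gamma/2}=\lim_{\varepsilon\to0}\langle w,f_\varepsilon\rangle_{\gamma/2}=0$. In other words,
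$$
\|w\|_{\gamma/2}^2=\langle w,\ell\rangle_{\gamma/2}.
$$
For the Dirichlet problem, $\ell=0$. For the Robin problem, testing with $\ell$ shows that the right side equals $-\hat\kappa[w(0)^2+w(1)^2]$. In both cases $w$ is constant and $w(0)=0$. ∎
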